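\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fR}{\mathcal{R}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\N}{\mathbb{N}}
\numberwithin{equation}{section}

\title[The intrinsic description of the Rees algebra]{A short proof of the intrinsic description of the Rees algebra of a module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
S\ae d\'en St\aa hl described the Rees algebra of a finitely generated module over a noetherian ring by means of divided powers. We prove his theorem directly from the definitions, using a generating function. The proof applies to every module over every commutative ring.
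\end{abstract}
\maketitle

\section*{Introduction}

Eisenbud, Huneke and Ulrich \cite{EHU} construct the Rees algebra $\fR(M)$ of a module $M$ from the collection of all maps from $M$ to free modules. S\ae d\'en St\aa hl \cite[Theorem~4.2]{SS} showed that, for finitely generated modules over noetherian rings, one canonical map can replace this collection. We give a short and self-contained proof of his theorem, in which neither finiteness assumption plays a role.

\begin{thmx}\label{intro:1}
For every commutative ring $A$ and every $A$-module $M$, the canonical homomorphism of graded $A$-algebras
\[\theta\colon\sym(M)\to\Gamma(M^\ast)^\vee=\bigoplus_{n\ge0}\Hom_A\bigl(\Gamma^n(M^\ast),A\bigr)\]
induces an isomorphism from $\fR(M)$ onto $\im(\theta)$. Here $M^\ast=\Hom_A(M,A)$, and $\Gamma^n$ is the $n$th divided power.
\end{thmx}

\par\vspace{\baselineskip}
\noindent\textbf{Background.} The proof in \cite{SS} starts from a versal map $M\to F$, that is, a map to a free module through which all other such maps factor. The finiteness assumptions provide one with $F$ of finite rank. The map $\sym(M)\to\sym(F)$ is then factored as
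\begin{equation}\label{eq:old}\tag{$\ast$}
\sym(M)\to\Gamma(M^\ast)^\vee\hookrightarrow\Gamma(F^\ast)^\vee\cong\sym(F).
\end{equation}
The injection is obtained from a characterization of versal maps by their duals and the right-exactness of $\Gamma$. The isomorphism is obtained from Roby's basis theorem for the divided powers of a free module \cite[Th\'eor\`eme~IV.2]{Roby} and an inductive computation with the dual basis. The theorem is quoted and applied in \cite{SS2} and \cite{SS3}, and we know of no other proof in the literature.

Our argument needs none of these results. We observe that, for $s\in\sym(M)$, the values of $\theta(s)$ on the monomials in the generators of $\Gamma(M^\ast)$ are exactly the coefficients of the polynomials $\sym(g)(s)$, as $g$ runs over all maps $M\to A^r$. Monomials span, so $\theta(s)$ vanishes precisely when all these polynomials do, and this is the theorem. Since all $g$ are treated together, no versal map has to be found, and since only spanning is used, no basis has to be found.

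The generating function that expresses this observation is classical. Roby \cite{Roby} attaches a polynomial law to each linear form on $\Gamma^n(N)$, and our polynomial \eqref{eq:P} is the value of that law at $\sum_i x_i\otimes T_i$. The use of exponential series to handle the relations of $\Gamma(N)$ also comes from \cite{Roby}. The device of adding variables and comparing coefficients appears as well in \cite[Section~1]{ES}, where it is credited to Laksov. Finally, the plan of factoring $\sym(g)$ through $\theta$ and checking the factorization in degree~$1$ is that of \cite{SS}; see Remark~\ref{rem:versal} for the precise relation. We take ideas from these works, but assume no result from them.

\par\vspace{\baselineskip}
\noindent\textbf{Structure of the article.} Section~\ref{sec:rees} recalls the definition of $\fR(M)$. Section~\ref{sec:dp} constructs the algebra $\Gamma(N)^\vee$ together with the generating functions of its elements. Theorem~\ref{intro:1} is proved in Section~\ref{sec:main}.

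\section{Linear forms and the Rees algebra of a module}\label{sec:rees}

All rings and algebras are associative, commutative and unital. We fix an arbitrary ring $A$, and modules over it need not be finitely generated.

\begin{definition}[\cite{EHU}, Definition~0.1]\label{def:rees}
For a homomorphism $g\colon M\to E$ of $A$-modules, write $L_g$ for the kernel of $\sym(g)\colon\sym(M)\to\sym(E)$. The \emph{Rees algebra} of $M$ is the graded algebra
\[\fR(M)=\sym(M)\big/\textstyle\bigcap_gL_g,\]
with $g$ ranging over the homomorphisms from $M$ to free modules.
\end{definition}

We identify a homomorphism $g\colon M\to A^r$ with the tuple $(g_1,\ldots,g_r)\in(M^\ast)^r$ of its coordinates, and $\sym(A^r)$ with $A[T_1,\ldots,T_r]$. Then $\sym(g)$ sends $m\in M$ to $\sum_ig_i(m)T_i$.

\begin{lemma}\label{lem:finite}
The intersection in Definition~\ref{def:rees} is unchanged if $g$ ranges only over the homomorphisms $M\to A^r$ with $r\in\N$.
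\end{lemma}
\begin{proof}
Suppose that $\sym(h)(s)\ne0$, where $h\colon M\to E$ and $E$ is free. As a polynomial in a basis of $E$, this element involves only finitely many basis vectors. If $p\colon E\to A^r$ is the projection onto the corresponding coordinates, then $\sym(p\circ h)(s)$ is the same polynomial with its variables renamed, and so is nonzero.
\end{proof}

\section{Divided powers and generating functions}\label{sec:dp}

\begin{definition}[\cite{Roby}]\label{def:gamma}
The \emph{algebra of divided powers} $\Gamma(N)$ of an $A$-module $N$ is the graded $A$-algebra with generators $\gamma^n(x)$ of degree $n$, for $n\in\N$ and $x\in N$, and relations
\begin{align*}
\gamma^0(x)&=1,&\gamma^i(x)\gamma^j(x)&=\tbinom{i+j}{i}\gamma^{i+j}(x),\\
\gamma^n(\lambda x)&=\lambda^n\gamma^n(x),&\gamma^n(x+y)&=\textstyle\sum_{i+j=n}\gamma^i(x)\gamma^j(y),
\end{align*}
where $\lambda\in A$ and $x,y\in N$.
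\end{definition}

We have $\Gamma^0(N)=A$. In degree $1$ the relations say only that $\gamma^1$ is linear, so $\gamma^1$ identifies $N$ with $\Gamma^1(N)$. For a tuple $x=(x_1,\ldots,x_r)\in N^r$, with repetitions allowed, and for $a\in\N^r$, we put
\[\gamma^a(x)=\gamma^{a_1}(x_1)\cdots\gamma^{a_r}(x_r),\qquad T^a=T_1^{a_1}\cdots T_r^{a_r}.\]

We recall why the usual comultiplication on $\Gamma(N)$ exists. In terms of the series $G_x(t)=\sum_n\gamma^n(x)t^n$, for $x\in N$, the four relations read
\begin{align*}
G_x(0)&=1,&G_x(t)G_x(t')&=G_x(t+t'),\\
G_{\lambda x}(t)&=G_x(\lambda t),&G_{x+y}(t)&=G_x(t)G_y(t).
\end{align*}
If two families of series over an $A$-algebra satisfy these identities, then so does their product. The product of $G_x\otimes1$ and $1\otimes G_x$ therefore defines a homomorphism of graded $A$-algebras
\[\Delta\colon\Gamma(N)\to\Gamma(N)\otimes_A\Gamma(N),\qquad\gamma^n(x)\mapsto\sum_{i+j=n}\gamma^i(x)\otimes\gamma^j(x).\]
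As $\Delta$ is multiplicative, we have for all $x\in N^r$ and $a\in\N^r$ that
\begin{equation}\label{eq:delta}
\Delta\bigl(\gamma^a(x)\bigr)=\sum_{b+c=a}\gamma^b(x)\otimes\gamma^c(x).
\end{equation}

\begin{definition}\label{def:dual}
The \emph{graded dual} $\Gamma(N)^\vee=\bigoplus_{n\ge0}\Gamma^n(N)^\ast$ is the module of linear forms on $\Gamma(N)$ that vanish in all large degrees. As in \cite[Section~3]{SS}, it carries the graded product $u\bullet v=(u\otimes v)\circ\Delta$. We write $\varepsilon\in\Gamma(N)^\vee$ for the projection onto $\Gamma^0(N)=A$.
\end{definition}

For each tuple $x\in N^r$, we collect the values of $u\in\Gamma(N)^\vee$ in the generating function
\begin{equation}\label{eq:P}
P_x(u)=\sum_{a\in\N^r}u\bigl(\gamma^a(x)\bigr)\,T^a.
\end{equation}
The sum is finite, so $P_x$ is an $A$-linear map $\Gamma(N)^\vee\to A[T_1,\ldots,T_r]$.

\begin{lemma}\label{lem:P}
Let $u,v\in\Gamma(N)^\vee$.
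\begin{enumerate}[(i)]
\item If $P_x(u)=0$ for every finite tuple $x$, then $u=0$.
\item For every finite tuple $x$, we have $P_x(\varepsilon)=1$ and $P_x(u\bullet v)=P_x(u)P_x(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\gamma^a(x)$ are the monomials in the generators of $\Gamma(N)$. They therefore span $\Gamma(N)$ as a module, which gives (i). In (ii) the first equality is clear, and \eqref{eq:delta} gives
\[P_x(u\bullet v)=\sum_{b,c\in\N^r}u\bigl(\gamma^b(x)\bigr)\,v\bigl(\gamma^c(x)\bigr)\,T^{b+c}=P_x(u)P_x(v).\qedhere\]
\end{proof}

By the lemma, the maps $P_x$ together identify $\Gamma(N)^\vee$ with a subalgebra of a product of polynomial rings. In particular, $\bullet$ is associative and commutative with unit $\varepsilon$, and each $P_x$ is a homomorphism of $A$-algebras.

\section{The intrinsic description of Rees algebras}\label{sec:main}

Let $M$ be an $A$-module. An element $m\in M$ gives the linear form $\gamma^1(f)\mapsto f(m)$ on $\Gamma^1(M^\ast)=M^\ast$, which is an element of degree $1$ in $\Gamma(M^\ast)^\vee$. This assignment is linear in $m$, and so extends uniquely to a homomorphism of graded $A$-algebras
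\[\theta\colon\sym(M)\to\Gamma(M^\ast)^\vee.\]
This is the canonical map of Theorem~\ref{intro:1} and of \cite[Theorem~4.2]{SS}.

\begin{theorem}\label{thm:main}
For every ring $A$ and every $A$-module $M$, we have $\ker(\theta)=\bigcap_gL_g$. Consequently, $\theta$ induces an isomorphism of graded $A$-algebras $\fR(M)\cong\im(\theta)$.
\end{theorem}
\begin{proof}
Let $g\colon M\to A^r$ be a homomorphism, viewed as a tuple in $(M^\ast)^r$. Then
\begin{equation}\label{eq:key}
P_g\circ\theta=\sym(g),
\end{equation}
because both sides are $A$-algebra homomorphisms $\sym(M)\to A[T_1,\ldots,T_r]$ that send each $m\in M$ to $\sum_ig_i(m)T_i$. Every finite tuple in $M^\ast$ is such a $g$, so Lemma~\ref{lem:P}(i) gives
\[\ker(\theta)=\bigcap_{r\in\N}\ \bigcap_{g\colon M\to A^r}\ker(P_g\circ\theta)=\bigcap_{r\in\N}\ \bigcap_{g\colon M\to A^r}L_g.\]
By Lemma~\ref{lem:finite}, this is the ideal that defines $\fR(M)$.
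\end{proof}

We close by comparing the proof with the approach through versal maps.

\begin{remark}\label{rem:versal}
Suppose that $g_1,\ldots,g_r$ generate $M^\ast$. The relations of Definition~\ref{def:gamma} then show that the elements $\gamma^a(g)$ for this one tuple span $\Gamma(M^\ast)$. Hence $P_g$ is injective, and \eqref{eq:key} gives $\fR(M)\cong\im(\sym(g))$. This recovers the method of computing Rees algebras in \cite[Proposition~1.3]{EHU}. For such a $g$, and with $F=A^r$, the map $P_g$ is the composite of the last two maps in \eqref{eq:old}. Formula \eqref{eq:P} defines this composite directly, which is why the structure of $\Gamma(F^\ast)$ is never needed.
\end{remark}

\begin{example}
Theorem~\ref{thm:main} covers cyclic modules that have no versal map. Let $V$ be an infinite-dimensional vector space over a field $k$, let $A=k\oplus V$ with $V^2=0$, and let $M=A/V$. A map $\varphi$ from $M$ to a free module sends $1$ to a vector with finitely many nonzero coordinates, all of them in $V$. These span a finite-dimensional ideal $W\subset V$, and a linear form on $M$ that factors through $\varphi$ takes its values in $W$. For $v\in V\setminus W$, the linear form $1\mapsto v$ therefore does not factor through $\varphi$.
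\end{example}

\end{document}
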